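\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\Raff}{R^{\mathrm{aff}}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oM}{\overline{M}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
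\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\title{The Cox rings of Fulton--MacPherson compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Fulton--MacPherson compactification $X[n]$ of the space of $n$ distinct points on a smooth projective variety $X$ and its local model, the Chen--Gibney--Krashen space $T_{d,n}$, are higher-dimensional analogues of $\oM_{0,n+1}=T_{1,n}$. Hu and Keel asked whether $\oM_{0,n}$ is a Mori dream space, and the last open case was recently decided by Braun. In higher dimension, $T_{d,n}$ and $\bP^d[n]$ were known not to be Mori dream spaces for $n\geq 9$ and $n\geq d+9$ respectively.

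We answer the question in every dimension: $\bP^d[n]$ and $T_{d,n}$ are Mori dream spaces if and only if $n\leq 5$, and then they are of Fano type. The main step is the construction of a log Fano boundary on the variety of complete flags in $\bC^5$. We also show that $X[n]$ is never a Mori dream space for $n\geq 6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\bC$. The letters $d$ and $n$ stand for integers with $d\geq 1$ and $n\geq 2$. We put $[n]\coloneqq\{1,\dots,n\}$ and $a_+\coloneqq\max(a,0)$.

\subsection{Compactifications of configuration spaces}

Let $X$ be a smooth variety of dimension $d$. For $S\subset[n]$ with $|S|\geq 2$, let $\Delta_S\subset X^n$ be the diagonal on which the points indexed by $S$ coincide. The \emph{Fulton--MacPherson space} $X[n]$ of \cite{FM94} is obtained by blowing up the strict transforms of all the $\Delta_S$ in order of increasing dimension (see \cite{Li09}). The fibre of $X[n]\to X^n$ over a point of $\Delta_{[n]}$ is a smooth projective variety $T_{d,n}$ which depends only on $d$ and $n$. It was studied by Chen, Gibney and Krashen \cite{CGK09}. It compactifies the space of $n$ distinct points of $\bA^d$ modulo translations and homotheties, and $T_{1,n}\cong\oM_{0,n+1}$. Thus the question of Hu and Keel on $\oM_{0,n}$ \cite[Question 3.2]{HK00} is the first case of the following one.

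\begin{ques}\label{q.main}
For which $d$ and $n$ are $T_{d,n}$ and $\bP^d[n]$ Mori dream spaces?
\end{ques}

The variety $\oM_{0,n}$ is of Fano type for $n\leq 6$. That it is not a Mori dream space was proved for $n\geq 134$ by Castravet and Tevelev \cite{CT15}, and the bound was lowered to $13$ in \cite{GK16}, to $10$ in \cite{HKL18}, to $8$ in \cite{Mul25}, and finally to $7$ by Braun \cite{Bra26}. Fontanari showed that $\bP^1[n]$ is log Fano for $n\leq 5$ but not for $n=6$ \cite{Fon20} (see also \cite{Mas17}).

For arbitrary $d$, Gallardo, Gonz\'alez and Routis proved that $X[n]$ is not a Mori dream space for $n\geq d+9$ when $X$ belongs to a class of varieties which includes $\bP^d$ \cite{GGR22}. Together with Gonz\'alez-Anaya they obtained the same conclusion for $T_{d,n}$ with $n\geq 9$ \cite{GGGR23}. We are not aware of any earlier positive result with $d\geq 2$ and $n\geq 4$.

\subsection{Configurations in projective space}

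Our main result answers Question \ref{q.main} completely. The answer turns out to be independent of the dimension.

\begin{thm}\label{t.main}
For every $d\geq 1$ and $n\geq 2$, the following are equivalent.
\begin{enumerate}
\item $n\leq 5$.
\item $\bP^d[n]$ is of Fano type.
\item $\bP^d[n]$ is a Mori dream space.
\item $T_{d,n}$ is of Fano type.
\item $T_{d,n}$ is a Mori dream space.
\end{enumerate}
\end{thm}

We deduce the negative half from Braun's theorem, by recovering the Cox ring of $\oM_{0,7}$ from the other Cox rings. The positive half does not use that theorem, and it is where most of the work lies.

\subsection{Configurations in an arbitrary variety}

Let $\Sigma_{d,n}$ be the set of all $S\subset[n]$ with $d(|S|-1)\geq 2$, so that $\Sigma_{d,n}$ indexes the exceptional divisors of $X[n]\to X^n$. Let $\sI_S$ be the ideal sheaf of $\Delta_S$. With the convention that $\sI_S^k=\sO_{X^n}$ for $k\leq 0$, we define the \emph{algebra of diagonals}
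\[
\sR_{X,n}\coloneqq\bigoplus_{m\in\bZ^{\Sigma_{d,n}}}\ \bigcap_{S\in\Sigma_{d,n}}\sI_S^{m_S}.
\]
This is the Cox ring of $X[n]$ relative to $X^n$. Our second result shows that the threshold in Theorem \ref{t.main} is of a local nature.

\begin{thm}\label{t.local}
Let $X$ be a smooth quasi-projective variety of positive dimension. The $\sO_{X^n}$-algebra $\sR_{X,n}$ is of finite type if and only if $n\leq 5$. In this case its relative spectrum has rational singularities.
\end{thm}

In particular, both the hypothesis on $X$ and the dependence on $d$ can be removed from the result of \cite{GGR22}.

\begin{cor}\label{c.never}
Let $X$ be a smooth projective variety of positive dimension. If $n\geq 6$, then $X[n]$ is not a Mori dream space.
\end{cor}

The bound is sharp in every dimension by Theorem \ref{t.main}.

\subsection{A boundary on the flag variety}

Let $F$ be the variety of complete flags $V_1\subset V_2\subset V_3\subset V_4$ in $\bC^5$, and let $e_1,\dots,e_5$ be the standard basis. To a subset $S\subset[5]$ with $2\leq|S|\leq 4$ we attach the smooth Schubert variety
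\[
Z_S\coloneqq\{V_\bullet\in F\mid e_i\in V_{6-|S|}\text{ for all }i\notin S\},
\]
of codimension $(5-|S|)(|S|-1)$. The positive half of Theorem \ref{t.main} follows, for all $d$ at once, from a single statement about these $25$ subvarieties.

\begin{thm}\label{t.flag}
There is an effective $\bQ$-divisor $\Gamma$ on $F$ such that $(F,\Gamma)$ is klt, $-(K_F+\Gamma)$ is ample, and
\[
\mult_{Z_S}\Gamma>\codim Z_S-1\qquad\text{whenever }2\leq|S|\leq 4.
\]
\end{thm}

The link is provided by the invariants of $\Cox(\bP^d[5])$ under a maximal unipotent subgroup of $\GL_{d+1}$. For $d\geq 4$ they form a polynomial ring over the Cox ring of a modification of $F$ along the $Z_S$. The device of passing to unipotent invariants, and of detecting Fano type by rational singularities of a factorial Cox ring, is taken from Fu and Liu \cite[\S\,5]{FL25}. A similar stabilization in the dimension of the target holds for Kontsevich spaces \cite[Theorem C]{Mas26}.

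To prove Theorem \ref{t.flag}, we first average the standard anticanonical divisor of $F$ over the symmetric group. This narrowly fails: for $20$ of the $25$ subvarieties it gives an equality in place of the required inequality. We then correct the average by means of two explicit polynomials in the Pl\"ucker coordinates.

\section{Preliminaries}

Varieties are irreducible, and algebras are commutative $\bC$-algebras without zero divisors. Our terminology for singularities of pairs is that of \cite{KM98}.

\subsection{Cox rings and varieties of Fano type}

Let $Y$ be a normal projective variety such that $\Cl(Y)$ is free with basis $D_1,\dots,D_\rho$. Its Cox ring is
\[
\Cox(Y)\coloneqq\bigoplus_{m\in\bZ^\rho}H^0\bigl(Y,\sO_Y(\textstyle\sum_i m_iD_i)\bigr).
\]
Class groups with torsion, which can occur only in Corollary \ref{c.never}, are treated in \cite[\S\,1.4]{ADHL15}.

\begin{defn}
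A normal $\bQ$-factorial projective variety $Y$ is a Mori dream space if both $\Cl(Y)$ and $\Cox(Y)$ are finitely generated. It is of Fano type if there is a klt pair $(Y,\Gamma)$ with $\Gamma\geq 0$ and $-(K_Y+\Gamma)$ ample.
\end{defn}

By Kodaira's lemma \cite[Proposition 2.61]{KM98}, ``ample'' may be replaced here by ``nef and big''. We say that an algebra \emph{satisfies} (R) if it is finitely generated and normal and its spectrum has rational singularities. The following form of the theorem of Gongyo, Okawa, Sannai and Takagi is the one used in \cite[\S\,5]{FL25}.

\begin{prop}\label{p.GOST}
Let $Y$ be a normal $\bQ$-factorial projective variety whose class group is free of finite rank. Then $Y$ is of Fano type if and only if $\Cox(Y)$ satisfies \textup{(R)}.
\end{prop}

\begin{proof}
By \cite[Theorem 1.1]{GOST15}, $Y$ is of Fano type if and only if $\Cox(Y)$ is finitely generated with log terminal spectrum. Log terminal singularities are rational \cite[Theorem 5.22]{KM98}. Conversely, $\Cox(Y)$ is factorial \cite[Corollary 1.2]{EKW04}, and rational singularities with Cartier canonical divisor are canonical \cite[Corollary 5.24]{KM98}.
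\end{proof}

\begin{lem}\label{l.permanence}
Let $R$ be an algebra, and let \textup{(P)} denote either finite generation or property \textup{(R)}.
\begin{enumerate}
\item\label{i.poly} $R$ satisfies \textup{(P)} if and only if $R[z]$ does, if and only if $R[z^{\pm1}]$ does. If $R$ satisfies \textup{(P)}, then so does $R[1/f]$ for any $f\neq 0$.
\item\label{i.torus} If $R$ satisfies \textup{(P)} and a torus $T$ acts rationally on $R$, then $R^T$ satisfies \textup{(P)}.
\item\label{i.unip} Let a connected reductive group with maximal unipotent subgroup $U$ act rationally on $R$. Then $R$ satisfies \textup{(P)} if and only if $R^U$ does.
\end{enumerate}
\end{lem}

\begin{proof}
Part \ref{i.poly} is elementary. Part \ref{i.torus} follows from the theorems of Hilbert and Boutot \cite{Bou87}. For \ref{i.unip}, see \cite{Pop86} or \cite[Theorem D.5]{Tim11}.
\end{proof}

\subsection{Rees algebras of valuations}

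Let $A$ be an algebra, and let $v=(v_S)_{S\in\Sigma}$ be a finite family of integer-valued valuations which are non-negative on $A$. We set
\[
\Rees(A,v)\coloneqq\bigoplus_{m\in\bZ^\Sigma}\{f\in A\mid v_S(f)\geq m_S\text{ for all }S\}\,t^m\ \subset\ A[t_S^{\pm1}\mid S\in\Sigma].
\]
Two facts are immediate from the definition. Discarding some of the valuations amounts to taking invariants under the torus which rescales the corresponding variables $t_S$. Also, if a group $H$ acts on $A$ and preserves each $v_S$, then
\begin{equation}\label{e.invariants}
\Rees(A,v)^H=\Rees(A^H,v).
\end{equation}

If $E$ is a prime divisor over a smooth projective variety $Z$, then $\ord_E$ is defined on sections of line bundles. We extend it to $\Cox(Z)$ by taking the minimum over homogeneous components.

\begin{lem}\label{l.blowup}
Let $Z$ be a smooth projective variety with $\Pic(Z)$ free of finite rank. Let $\pi\colon Y\to Z$ be a birational morphism from a normal projective variety, with exceptional prime divisors $(E_S)_{S\in\Sigma}$. Then $\Cl(Y)$ is free of finite rank and
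\[
\Cox(Y)\cong\Rees\bigl(\Cox(Z),(\ord_{E_S})_{S\in\Sigma}\bigr).
\]
\end{lem}

\begin{proof}
We have $\Cl(Y)=\pi^*\Pic(Z)\oplus\bigoplus_S\bZ E_S$. A section of $\pi^*L-\sum m_SE_S$ defines a section of $L$ outside a subset of codimension at least two, hence on all of $Z$. The sections $f$ of $L$ obtained in this way are exactly those with $\ord_{E_S}(f)\geq m_S$ for all $S$.
\end{proof}

\section{The algebra of diagonals}\label{s.diagonals}

Here we express all the algebras of the introduction in terms of two Rees algebras, and we treat the case $n\geq 6$.

\subsection{The projective and the affine algebra}

Let $A_{d,n}\coloneqq\bC[x_{ai}\mid 0\leq a\leq d,\ i\in[n]]$ be the ring of functions on $(d+1)\times n$ matrices. For $|S|\geq 2$, let $L_S$ be the irreducible variety of matrices whose columns indexed by $S$ span a space of dimension at most one, and let $v_S$ be the order of vanishing along $L_S$. Thus
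\begin{equation}\label{e.arc}
v_S(f)=\ord_\eps f(x^0+\eps x^1)
\end{equation}
for a general $x^0\in L_S$ and a general matrix $x^1$. Since multiplicity is upper semicontinuous, $v_S(f)\leq\ord_\eps f(x(\eps))$ for every arc with $x(0)\in L_S$.

Similarly, let $C_{d,n}\coloneqq\bC[y_{ai}\mid 1\leq a\leq d,\ i\in[n]]$ be the ring of functions on $(\bA^d)^n$, and let $w_S$ be the order of vanishing along $\Delta_S$. With $S$ running through $\Sigma_{d,n}$, we define
\[
R_{d,n}\coloneqq\Rees(A_{d,n},v),\qquad\Raff_{d,n}\coloneqq\Rees(C_{d,n},w).
\]

\begin{prop}\label{p.dictionary}
\begin{enumerate}
\item\label{i.P} $\Cox(\bP^d[n])\cong R_{d,n}$.
\item\label{i.loc} $R_{d,n}[1/(x_{01}\cdots x_{0n})]\cong\Raff_{d,n}[x_{01}^{\pm1},\dots,x_{0n}^{\pm1}]$.
\item\label{i.T} If $(d,n)\neq(1,2)$, then $\Raff_{d,n}$ is a polynomial ring in $d+1$ variables over $\Cox(T_{d,n})$.
\end{enumerate}
\end{prop}

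\begin{proof}
In the construction of $X[n]$, no diagonal blown up before $\Delta_S$ contains $\Delta_S$. Hence the exceptional prime divisors of $X[n]\to X^n$ are the divisors $E_S$, $S\in\Sigma_{d,n}$, with $\ord_{E_S}=\ord_{\Delta_S}$. The Cox ring of $(\bP^d)^n$ is $A_{d,n}$, and $\ord_{\Delta_S}$ corresponds to $v_S$. So \ref{i.P} follows from Lemma \ref{l.blowup}.

For \ref{i.loc}, put $y_{ai}=x_{ai}/x_{0i}$. This identifies the open set $\{x_{01}\cdots x_{0n}\neq0\}$ with $(\bA^d)^n\times\bG_m^n$, and its intersection with $L_S$ with $\Delta_S\times\bG_m^n$.

For \ref{i.T}, let $B\subset C_{d,n}$ be the subalgebra generated by the differences $y_{ai}-y_{an}$. Then $C_{d,n}=B[y_{1n},\dots,y_{dn}]$, and the ideal of each diagonal is generated by linear forms in $B$. Hence
\[
\Raff_{d,n}=\Rees(B,w)[y_{1n},\dots,y_{dn}].
\]
Let $w'$ be the family obtained from $w$ by omitting $w_{[n]}$. All the $w_S$ are invariant under homotheties, and $w_{[n]}(f)=k$ for a non-zero form $f\in B$ of degree $k$. Writing $m=(m',m_{[n]})$, we therefore get an isomorphism
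\[
\Rees(B,w)\longrightarrow\Rees(B,w')[z],\qquad ft^m\longmapsto ft^{m'}z^{k-m_{[n]}}.
\]
Finally, $T_{d,n}$ is the iterated blow-up of $\operatorname{Proj}B=\bP^{d(n-1)-1}$ along the linear subspaces given by the $\Delta_S$ with $S\neq[n]$, in order of increasing dimension (see \cite{CGK09,GR17}). So $\Rees(B,w')\cong\Cox(T_{d,n})$ by Lemma \ref{l.blowup}.
\end{proof}

\begin{lem}\label{l.monotone}
Let $1\leq d'\leq d$ and $2\leq n'\leq n$. If $R_{d,n}$ is finitely generated, or satisfies \textup{(R)}, then the same holds for $R_{d',n'}$. Likewise both properties pass from $\Raff_{d,n}$ to $\Raff_{d',n'}$.
\end{lem}

\begin{proof}
First discard the valuations $v_S$ with $S\notin\Sigma_{d',n'}$. Next, let $\bG_m$ act with weight one on the variables $x_{ai}$ with $a>d'$ or $i>n'$, and trivially on the others. This action preserves $L_S$ for $S\subset[n']$, and its ring of invariants is $A_{d',n'}$. By \eqref{e.arc}, the valuation $v_S$ of $A_{d,n}$ restricts to the valuation $v_S$ of $A_{d',n'}$. In view of \eqref{e.invariants}, we have obtained $R_{d',n'}$ from $R_{d,n}$ by taking torus invariants twice, and Lemma \ref{l.permanence} applies. The same argument works with $y_{ai}$ and $\Delta_S$ in place of $x_{ai}$ and $L_S$.
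\end{proof}

\subsection{\'Etale localization}

\begin{lem}\label{l.etale}
Let $X$ be a smooth quasi-projective variety of dimension $d$. Then $\sR_{X,n}$ is of finite type if and only if $\Raff_{d,n}$ is finitely generated. If $\Raff_{d,n}$ satisfies \textup{(R)}, then the relative spectrum of $\sR_{X,n}$ has rational singularities.
\end{lem}

\begin{proof}
Write $C=C_{d,n}$, and let $q=(q_1,\dots,q_n)\in X^n$. A general linear projection gives an \'etale morphism $\phi\colon X^\circ\to\bA^d$, defined on an affine open set containing all the $q_i$ and injective on the set $\{q_1,\dots,q_n\}$. The diagonal is open and closed in $X^\circ\times_{\bA^d}X^\circ$. Hence $q$ has an affine neighbourhood $W$ on which each diagonal of $X^n$ is the preimage under $\phi^n$ of the corresponding diagonal of $(\bA^d)^n$. Since the diagonals are smooth, the condition $w_S(f)\geq k$ means that $f$ lies in the $k$-th power of the ideal of $\Delta_S$. Flat base change commutes with powers and finite intersections of ideals, so
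\begin{equation}\label{e.basechange}
H^0(W,\sR_{X,n})\cong\Raff_{d,n}\otimes_C\sO(W).
\end{equation}
As $\sO(W)$ is \'etale over $C$, this proves the ``if'' part and the last assertion.

Conversely, suppose that $\sR_{X,n}$ is of finite type. Take $q\in\Delta_{[n]}$, and arrange that $\phi^n(q)$ is the origin, with maximal ideal $\mathfrak m\subset C$. The algebra \eqref{e.basechange} is generated over $\sO(W)$ by finitely many elements of $\Raff_{d,n}$, which we may choose homogeneous with respect to the total degree in the $y_{ai}$. Let $R'$ be the $C$-subalgebra which they generate. Then $N\coloneqq\Raff_{d,n}/R'$ is a graded $C$-module with $N\otimes_C\sO(W)=0$. Since $C_{\mathfrak m}\to\sO_{W,q}$ is faithfully flat, we get $N_{\mathfrak m}=0$. The annihilator of a homogeneous element of $N$ is thus a homogeneous ideal not contained in $\mathfrak m$, that is, the unit ideal. Hence $N=0$.
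\end{proof}

\subsection{Six or more points}

We use the following recent theorem.

\begin{thm}[{\cite[Theorem 1]{Bra26}}]\label{t.Braun}
The variety $\oM_{0,7}$ is not a Mori dream space.
\end{thm}

\begin{prop}\label{p.negative}
If $n\geq 6$, then $\Raff_{d,n}$ is not finitely generated.
\end{prop}

\begin{proof}
By Lemma \ref{l.monotone}, it is enough to consider $\Raff_{1,6}$. By Proposition \ref{p.dictionary}, this is a polynomial ring over the Cox ring of $T_{1,6}\cong\oM_{0,7}$. Now apply Theorem \ref{t.Braun}.
\end{proof}

\section{Five points and the flag variety}\label{s.flag}

This section relates $R_{d,5}$ to the flag variety $F$ and contains the proof of Theorem \ref{t.flag}.

\subsection{Unipotent invariants}

To $g\in\GL_5$ we associate the flag whose $k$-th member is spanned by the first $k$ rows of $g$. This defines a smooth surjection $\GL_5\to F$. For a sequence $K$ of $k$ distinct elements of $[5]$, let $p_K$ be the minor formed by the first $k$ rows and the columns $K$. When signs do not matter we regard $K$ as a set.

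We recall some classical facts (see \cite[Chapter 9]{Ful97} and \cite[\S\,13]{Gro97}). The $p_K$ with $1\leq|K|\leq 4$ generate $\Cox(F)$. The degree of $p_K$ is $\omega_{|K|}$, where $\omega_1,\dots,\omega_4$ is the basis of $\Pic(F)$ formed by the pull-backs of the Pl\"ucker classes, and
\[
-K_F=2(\omega_1+\omega_2+\omega_3+\omega_4).
\]
The divisors $D_K\coloneqq\dv(p_K)$ on $F$ are prime and pairwise distinct. Finally, let $d\geq 4$, and let $U\subset\GL_{d+1}$ be the group of lower unitriangular matrices, acting on $(d+1)\times5$ matrices from the left. Then $A_{d,5}^U$ is contained in $A_{4,5}$, and it is the polynomial ring $\Cox(F)[p_{[5]}]$.

It is convenient to set $\ord_{Z_{[5]}}(f)\coloneqq0$ for all $f\neq0$.

\begin{lem}\label{l.orders}
Let $S\subset[5]$ have cardinality $s\geq 2$.
\begin{enumerate}
\item\label{i.minor} For every non-empty $K\subset[5]$ we have $v_S(p_K)=(|K\cap S|-1)_+$.
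\item\label{i.shift} If $f\in\Cox(F)$ is non-zero and homogeneous of degree $\lambda=\sum\lambda_k\omega_k$, then
\[
v_S(f)=\ord_{Z_S}(f)+\ell_s(\lambda),\qquad\text{where }\ \ell_s(\lambda)\coloneqq\sum_{k=1}^4\lambda_k(k+s-6)_+.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Along the arc in \eqref{e.arc}, the columns indexed by $K\cap S$ are proportional modulo $\eps$. Subtracting multiples of one of them from the others, we write $p_K$ as $\eps^{(|K\cap S|-1)_+}$ times the determinant of a matrix which is general at $\eps=0$. This proves \ref{i.minor}.

For \ref{i.shift}, put $j=6-s$, and let $\delta_\eps$ be the diagonal matrix whose first $j$ entries are $1$ and whose last $5-j$ entries are $\eps$. Let $G_S\subset\GL_5$ be the set of matrices whose first $j$ rows span a space containing all $e_i$ with $i\notin S$. It is the preimage of $Z_S$ if $s\leq4$, and it is all of $\GL_5$ if $s=5$. For $g\in G_S$ and any matrix $h$, homogeneity gives
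\begin{equation}\label{e.scaling}
f\bigl(\delta_\eps(g+\eps h)\bigr)=\eps^{\ell_s(\lambda)}f(g+\eps h).
\end{equation}
Moreover $\ord_\eps f(g+\eps h)\geq\ord_{Z_S}(f)$, with equality for general $g$ and $h$. Since $\delta_0g\in L_S$, we obtain $v_S(f)\leq\ord_{Z_S}(f)+\ell_s(\lambda)$.

Conversely, take a general arc $x^0+\eps x^1$ as in \eqref{e.arc}. The row space of $x^0$ has dimension $j$, is spanned by the first $j$ rows, and contains all $e_i$ with $i\notin S$. Multiplying the arc by an element of $U$ does not change the value of $f$, so we may assume that the last $5-j$ rows of $x^0$ vanish. The arc then has the form $\delta_\eps(g+\eps h)$, where $g$ consists of the first $j$ rows of $x^0$ and the last $5-j$ rows of $x^1$. Since $x^1$ is general, we have $g\in G_S$, and \eqref{e.scaling} gives the opposite inequality.
\end{proof}

Let $R_F\coloneqq\Rees\bigl(\Cox(F),(\ord_{Z_S})_{2\leq|S|\leq4}\bigr)$.

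\begin{prop}\label{p.Uinvariants}
For $d\geq4$, the group $\GL_{d+1}$ acts rationally on $R_{d,5}$, and $R_{d,5}^U$ is a polynomial ring in two variables over $R_F$.
\end{prop}

\begin{proof}
The varieties $L_S$ are $\GL_{d+1}$-stable. This gives the action, and by \eqref{e.invariants} we have $R_{d,5}^U=\Rees(\Cox(F)[p_{[5]}],v)$. Decomposing under the diagonal torus of $\GL_{d+1}$, we see that this algebra is spanned by elements $fp_{[5]}^et^m$ with $e\geq0$ and $f\in\Cox(F)$ homogeneous, say of degree $\lambda$. Put
\[
m'_S\coloneqq m_S-\ell_{|S|}(\lambda)-e(|S|-1).
\]
By Lemma \ref{l.orders}, such an element lies in $R_{d,5}^U$ if and only if $m'_{[5]}\leq0$ and $\ord_{Z_S}(f)\geq m'_S$ for $2\leq|S|\leq4$. Since $m'$ is a linear function of $(\lambda,e,m)$, the rule
\[
fp_{[5]}^et^m\longmapsto f\,z_1^e\,z_2^{-m'_{[5]}}\prod_{2\leq|S|\leq4}t_S^{m'_S}
\]
defines an isomorphism of algebras $R_{d,5}^U\cong R_F[z_1,z_2]$.
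\end{proof}

\subsection{The averaged boundary}

For $1\leq k\leq4$ we set
\[
\oD_k\coloneqq\binom5k^{-1}\sum_{|K|=k}D_K\sim_\bQ\omega_k,\qquad\text{and}\qquad\Gamma_0\coloneqq2(\oD_2+\oD_3+\oD_4).
\]
Then $-(K_F+\Gamma_0)\sim_\bQ2\omega_1$. By Lemma \ref{l.orders},
\[
\mult_{Z_S}D_K=(|K\cap S|-1)_+-(|K|+|S|-6)_+,
\]
and summing over $K$ gives Table \ref{table.mult}.

\begin{table}[ht]
\caption{Multiplicities along $Z_S$}\label{table.mult}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccc|c|c}
\hline
$|S|$ & $\oD_1$ & $\oD_2$ & $\oD_3$ & $\oD_4$ & $\Gamma_0$ & $\codim Z_S-1$\\
\hline
$2$ & $0$ & $1/10$ & $3/10$ & $3/5$ & $2$ & $2$\\
$3$ & $0$ & $3/10$ & $4/5$ & $2/5$ & $3$ & $3$\\
$4$ & $0$ & $3/5$ & $2/5$ & $1/5$ & $12/5$ & $2$\\
\hline
\end{tabular}
\end{table}

\begin{lem}\label{l.klt}
The pair $(F,\Gamma_0)$ is klt.
\end{lem}

\begin{proof}
Write $K^c=[5]\setminus K$. For a chain $K_1\subset\dots\subset K_4$ with $|K_k|=k$, the divisor $\sum_k(D_{K_k}+D_{K_k^c})$ is, up to a permutation of the basis, the sum of all Schubert divisors and all opposite Schubert divisors. It forms a log canonical pair with $F$. Indeed, its $(p-1)$-st multiple defines a Frobenius splitting in every characteristic $p>0$ \cite[\S\,2.3]{BK05}, and such pairs are log canonical by \cite[\S\,3]{HW02} (see also \cite{KS14}).

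Let $E$ be a prime divisor over $F$, and let $a>0$ be its log discrepancy with respect to $(F,0)$. Put $\mu_K\coloneqq\ord_E(D_K)\geq0$ and $b_K\coloneqq\mu_K+\mu_{K^c}$. Then
\begin{equation}\label{e.chain}
b_{K_1}+b_{K_2}+b_{K_3}+b_{K_4}\leq a
\end{equation}
for every chain. Averaging over all chains, we get $\ord_E(\Gamma_0+2\oD_1)\leq a$.

Suppose, for a contradiction, that $\ord_E(\Gamma_0)\geq a$. Then $\mu_{\{i\}}=0$ for all $i$, and \eqref{e.chain} is always an equality. Two $k$-subsets which differ in one element belong to two chains which differ only in the $k$-th term. It follows that $b_K$ depends only on $k=|K|$, and we denote it by $b_k$. Since $b_k=b_{5-k}$, we have $a=2b_1+2b_2$.

Let $V_\bullet$ be a general point of the centre of $E$, so that $\mu_K>0$ if and only if $p_K$ vanishes at $V_\bullet$. Some $p_K$ with $|K|=4$ does not vanish at $V_\bullet$, and hence $b_1=0$. Therefore no $p_K$ with $|K|\in\{1,4\}$ vanishes at $V_\bullet$. Moreover $b_2=a/2>0$, so
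\begin{equation}\label{e.pairs}
p_K\,p_{K^c}\ \text{ vanishes at }V_\bullet\text{ whenever }|K|=2.
\end{equation}

The coordinate functions $e_i^*$ are non-zero on $V_1$, hence on $V_2$. Write $i\sim j$ if $e_i^*$ and $e_j^*$ are proportional on $V_2$. Similarly $e_i\notin V_4$, so the images of the $e_i$ in $\bC^5/V_3$ are non-zero. Write $i\approx j$ if the images of $e_i$ and $e_j$ are proportional. These are two equivalence relations on $[5]$, and each has at least two classes, because $V_2$ and $\bC^5/V_3$ have dimension two. By \eqref{e.pairs}, any two indices satisfy $i\sim j$ or $i\approx j$. Choose $i\not\sim j$, so that $i\approx j$. Any other index $k$ satisfies $k\not\sim i$ or $k\not\sim j$, and hence $k\approx i$ or $k\approx j$. Thus $\approx$ has only one class, which is a contradiction.
\end{proof}

\subsection{Two corrections}

Let $f\in\Cox(F)$ be non-zero and homogeneous of degree $\sum\lambda_k\omega_k$. The symmetric group $\mathfrak S_5$ acts on $F$ by permuting the basis vectors, and we define
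\[
\Theta(f)\coloneqq\frac1{120}\sum_{\sigma\in\mathfrak S_5}\sigma^*\dv(f)-\sum_{k=2}^4\lambda_k\oD_k\ \sim_\bQ\ \lambda_1\omega_1.
\]
The multiplicity of $\Theta(f)$ along $Z_S$ depends only on $s=|S|$, and we denote it by $\theta_s(f)$. If $M$ is a monomial in the $p_K$ of the same degree as $f$, then $\Theta(M)=\lambda_1\oD_1$, so that $\theta_s(M)=0$. By Lemma \ref{l.orders}\,\ref{i.shift}, it follows that
\begin{equation}\label{e.excess}
\theta_s(f)=\binom5s^{-1}\sum_{|S|=s}\bigl(v_S(f)-v_S(M)\bigr).
\end{equation}
In the next two proofs, the valuations of monomials are computed by Lemma \ref{l.orders}\,\ref{i.minor}.

\begin{lem}\label{l.P}
Let $P\coloneqq M-M'$, where
\begin{align*}
M&\coloneqq p_1\,p_{23}\,p_{24}\,p_{25}\,p_{134}\,p_{135}\,p_{145}\,p_{2345},\\
M'&\coloneqq p_2\,p_{13}\,p_{14}\,p_{15}\,p_{234}\,p_{235}\,p_{245}\,p_{1345}.
\end{align*}
Then $P$ is non-zero of degree $\omega_1+3\omega_2+3\omega_3+\omega_4$, and we have $\theta_2(P)>0$ and $\theta_3(P)\geq0$.
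\end{lem}

\begin{proof}
The divisors of $M$ and $M'$ are different, so $P\neq0$. We claim that $v_S(M)=v_S(M')$ for $|S|\in\{2,3\}$. The transposition $(1\,2)$ exchanges $M$ and $M'$, which settles the sets $S$ containing both or neither of $1$ and $2$. Permutations of $\{3,4,5\}$ preserve $M$ and $M'$ up to sign. This leaves two cases, and in these we find
\[
v_{\{1,3\}}(M)=v_{\{1,3\}}(M')=2,\qquad v_{\{1,3,4\}}(M)=v_{\{1,3,4\}}(M')=5.
\]
The claim gives $v_S(P)\geq v_S(M)$ for $|S|\in\{2,3\}$.

If the second column of a matrix is $c$ times the first, then $M$ and $M'$ both take the value $c^4p_1p_{13}p_{14}p_{15}p_{134}p_{135}p_{145}p_{1345}$. Hence $v_{\{1,2\}}(P)\geq1$, whereas $v_{\{1,2\}}(M)=0$. We conclude by \eqref{e.excess}.
\end{proof}

\begin{lem}\label{l.Q}
For $k\in\{3,4,5\}$ put $g_k\coloneqq p_{12k}^2/(p_{1k}\,p_{2k})$, and let
\[
Q\coloneqq\bigl(p_3\,p_{45}\,g_3+p_4\,p_{53}\,g_4+p_5\,p_{34}\,g_5\bigr)\prod_{k=3}^5p_{1k}\,p_{2k}.
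\]
Then $Q$ is a non-zero element of $\Cox(F)$ of degree $\omega_1+5\omega_2+2\omega_3$, and $\theta_3(Q)>0$.
\end{lem}

\begin{proof}
Write $Q=(\tau_3+\tau_4+\tau_5)N$, where $\tau_k$ is the summand containing $g_k$ and $N$ is the product on the right. Each $\tau_kN$ is a monomial of the stated degree. Consider a matrix with first row $(1,1,1,1,1)$, with distinct entries in the second row, and with third row $(0,0,1,0,0)$. There $\tau_4=\tau_5=0$ and $\tau_3N\neq0$. Hence $Q\neq0$.

Permutations of $\{1,2\}$ and of $\{3,4,5\}$ permute the $\tau_k$ up to sign. Modulo these permutations there are three subsets $S$ of cardinality $3$, and we find
\[
\bigl(v_S(\tau_3),v_S(\tau_4),v_S(\tau_5)\bigr)=
\begin{cases}
(2,2,2)&\text{if }S=\{1,2,3\},\\
(1,1,1)&\text{if }S=\{1,3,4\},\\
(1,1,1)&\text{if }S=\{3,4,5\}.
\end{cases}
\]
So $v_S(Q)\geq v_S(\tau_3N)$ whenever $|S|=3$. By \eqref{e.excess}, it remains to see that this inequality is strict for $S=\{3,4,5\}$.

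The Pl\"ucker relation $p_3p_{45}+p_4p_{53}+p_5p_{34}=0$ yields
\[
\tau_3+\tau_4+\tau_5=p_3\,p_{45}\,(g_3-g_5)+p_4\,p_{53}\,(g_4-g_5).
\]
The function $g_k$ is regular at a general point of $L_S$ and is unchanged when the $k$-th column is rescaled. On $L_S$ the last three columns are proportional, so $g_3$, $g_4$ and $g_5$ agree there. Since $v_S(p_{45})=v_S(p_{53})=1$, we get $v_S(\tau_3+\tau_4+\tau_5)\geq2>v_S(\tau_3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.flag}]
For a small rational number $\alpha>0$, consider
\[
\Gamma_1\coloneqq\Gamma_0+\alpha\,\Theta(P)+\alpha^2\,\Theta(Q).
\]
The negative parts of $\Theta(P)$ and $\Theta(Q)$ are supported on $\Gamma_0$, so $\Gamma_1$ is effective. By Lemma \ref{l.klt}, computing on a common log resolution of the three divisors, we see that $(F,\Gamma_1)$ is klt. By Table \ref{table.mult} and Lemmas \ref{l.P} and \ref{l.Q},
\[
\mult_{Z_S}\Gamma_1=
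\begin{cases}
2+\alpha\,\theta_2(P)+\alpha^2\theta_2(Q)>2&\text{if }|S|=2,\\
3+\alpha\,\theta_3(P)+\alpha^2\theta_3(Q)>3&\text{if }|S|=3,\\
\frac{12}5+\alpha\,\theta_4(P)+\alpha^2\theta_4(Q)>2&\text{if }|S|=4.
\end{cases}
\]
Furthermore $-(K_F+\Gamma_1)\sim_\bQ(2-\alpha-\alpha^2)\omega_1$ is nef.

Fix such an $\alpha$, and let $\Gamma\coloneqq(1-\gamma)\Gamma_1$, where $\gamma>0$ is rational and so small that the three strict inequalities persist. Then $(F,\Gamma)$ is klt, and
\[
-(K_F+\Gamma)=-\gamma K_F-(1-\gamma)(K_F+\Gamma_1)
\]
is ample.
\end{proof}

\section{Finite generation and Fano type}

We now combine the results of \S\,\ref{s.diagonals} and \S\,\ref{s.flag}.

\begin{prop}\label{p.positive}
If $n\leq5$, then $R_{d,n}$ and $\Raff_{d,n}$ satisfy \textup{(R)} for every $d\geq1$.
\end{prop}

\begin{proof}
Let $\Gamma$ be as in Theorem \ref{t.flag}. The log discrepancy of $\ord_{Z_S}$ with respect to $(F,\Gamma)$ is $\codim Z_S-\mult_{Z_S}\Gamma<1$. By \cite[Corollary 1.4.3]{BCHM10}, any finite set of exceptional divisors of log discrepancy less than one over a klt pair is the exact set of exceptional divisors of a $\bQ$-factorial projective birational model. Let $\pi\colon Y\to F$ be such a model for the $25$ valuations $\ord_{Z_S}$, and write $K_Y+\Gamma_Y=\pi^*(K_F+\Gamma)$. Then $\Gamma_Y\geq0$, the pair $(Y,\Gamma_Y)$ is klt, and $-(K_Y+\Gamma_Y)$ is nef and big. So $Y$ is of Fano type.

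By Lemma \ref{l.blowup} and Proposition \ref{p.GOST}, the algebra $R_F\cong\Cox(Y)$ satisfies (R). By Proposition \ref{p.Uinvariants} and Lemma \ref{l.permanence}, so does $R_{d,5}$ for every $d\geq4$. Lemma \ref{l.monotone} extends this to $R_{d,n}$ for all $d\geq1$ and $n\leq5$. The assertion for $\Raff_{d,n}$ then follows from Proposition \ref{p.dictionary}\,\ref{i.loc} and Lemma \ref{l.permanence}\,\ref{i.poly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
As $\bP^1[2]=\bP^1\times\bP^1$ and $T_{1,2}$ is a point, we may assume that $(d,n)\neq(1,2)$. Both varieties are smooth, with class group free of finite rank. If $n\leq5$, then their Cox rings satisfy (R) by Propositions \ref{p.positive} and \ref{p.dictionary}. So (1) implies (2) and (4) by Proposition \ref{p.GOST}. The same proposition shows that (2) implies (3) and that (4) implies (5). Finally, if (3) or (5) holds, then $\Raff_{d,n}$ is finitely generated by Proposition \ref{p.dictionary}, and so $n\leq5$ by Proposition \ref{p.negative}.
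\end{proof}

\begin{proof}[Proof of Theorem \ref{t.local}]
Combine Lemma \ref{l.etale} with Propositions \ref{p.negative} and \ref{p.positive}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.never}]
Suppose that $X[n]$ is a Mori dream space. Let $\pi\colon X[n]\to X^n$ be the natural morphism and $H$ a very ample line bundle on $X^n$. The classes of $\pi^*H$ and of the exceptional divisors $E_S$ are linearly independent, and $\pi_*\sO(-\sum m_SE_S)=\bigcap_S\sI_S^{m_S}$. Hence
\[
\bigoplus_{k\in\bZ}H^0(X^n,H^{\otimes k}\otimes\sR_{X,n})
\]
is the Veronese subalgebra of $\Cox(X[n])$ attached to a subgroup of $\Cl(X[n])$, so it is finitely generated \cite[\S\,1.1.2]{ADHL15}. Inverting a non-zero section $s$ of $H$ and taking the part with $k=0$, we find that the sections of $\sR_{X,n}$ over the affine open set $\{s\neq0\}$ form a finitely generated algebra. These open sets cover $X^n$, so $n\leq5$ by Theorem \ref{t.local}.
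\end{proof}

\begin{rem}
Theorem \ref{t.Braun} enters only through Proposition \ref{p.negative}. If one uses the result of \cite{HKL18} on $\oM_{0,10}$ instead, the same argument gives all our negative statements for $n\geq9$.
\end{rem}

\begin{example}
The weighted compactifications of $n$ points in $\bP^d$ constructed by Routis \cite{Rou14} are images of $\bP^d[n]$ under birational morphisms. Images of varieties of Fano type are of Fano type \cite[Corollary 1.3]{GOST15}. So these spaces are of Fano type for $n\leq5$, whatever the dimension and the weights.
\end{example}

\begin{example}
In contrast with Theorem \ref{t.local}, the global geometry of $X[n]$ for $n\leq5$ does depend on $X$. Let $X$ be a general del Pezzo surface of degree one. A general fibre of $X[2]\to X$ is the blow-up of $\bP^2$ in nine general points, whose anticanonical class is not big. Hence $X[2]$ is not of Fano type, although $X$ is Fano.
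\end{example}

\end{document}
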